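# Entropy inequalities and a linear process bootstrap for arbitrary statistics of multivariate time series of possibly increasing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear process bootstrap (LPB) imitates the autocovariances of a time series. For statistics that depend on more than autocovariances it can fail, even if the data come from a linear process. We overcome this in two steps. First, we prove that non-Gaussian linear processes with smooth, light-tailed innovations satisfy the entropy and decoupling inequalities of independent data, up to a constant that is free of the dimension. Second, we choose the whitening matrix of the LPB by penalized likelihood. We show that $m$ consecutive bootstrap observations are then close in total variation to $m$ real ones, so the approximation holds for all statistics at once. The filter may be noncausal, noninvertible and of infinite order, the innovation density is unknown, and neither has to be identifiable. For a $d$-variate whitening filter of order $l$, the squared error is of order $md^2l\log(n)/n$ plus the cost of estimating the innovation density. A lower bound shows that the resulting range, $d$ almost as large as $\sqrt n$, is the best possible for any method. At the full sample size, the bootstrap is valid simultaneously for the sample means of all bounded measurable functions and for high-dimensional maxima of such means.

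## 1. Introduction

Time series are usually resampled in one of two ways. Block methods reuse stretches of the data; cf. Künsch (1989) and Politis and Romano (1994). Linear methods whiten the data, resample the residuals independently and then undo the whitening. The second group contains the autoregressive (AR) sieve bootstrap [cf. Bühlmann (1997)] and the linear process bootstrap (LPB) of McMurry and Politis (2010), which whitens with the Cholesky factor of a tapered covariance matrix estimate. Jentsch and Politis (2015) carried the LPB over to $d$-variate series. They proved its validity for the sample mean and for spectral density estimates when $d$ is fixed. For linear combinations of the sample mean they allowed $d$ to grow, under conditions that require $d^5/n\to0$.

The limit laws of these statistics involve second moments only. Beyond such statistics, linear methods can fail even for linear processes. The process $X_t=\varepsilon_t-2\varepsilon_{t-1}$ has the same autocovariances as $2\varepsilon_t-\varepsilon_{t-1}$, but a different law unless the innovations are Gaussian. Whitening based on covariances selects the second filter, and leaves residuals that are uncorrelated but dependent. As a result, even sample autocovariances are in general not bootstrapped correctly; see Kreiss, Paparoditis and Politis (2011), Jentsch and Politis (2013) and Meyer and Kreiss (2015). The LPB-of-blocks of Jentsch and Politis (2013) repairs this for one statistic chosen in advance. The high-dimensional results of Zhang and Wu (2017) and Chang, Chen and Wu (2024) likewise concern a prespecified vector of means. Block methods cannot be valid for all statistics at once, because their resampling laws are discrete.

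What the covariances miss is the phase of the filter. It can be estimated from higher order spectra [Lii and Rosenblatt (1982), Velasco and Lobato (2018)] or by likelihood methods [Breidt et al. (1991), Gassiat (1993), Lanne and Saikkonen (2013)]. Cavaliere, Nielsen and Rahbek (2020) bootstrap noncausal autoregressions of finite order. These results assume a fixed dimension and a filter that is identified through non-Gaussianity. Identification deteriorates as the innovations approach normality, so arguments based on a consistent filter estimate give no uniform guarantee.

Here we construct an LPB that reproduces the whole law of a multivariate linear process. If $P_{1:m}$ and $P^*_{1:m}$ are the laws of $m$ consecutive real and bootstrap observations, we prove that
$$
E\,\mathrm{TV}^2(P_{1:m},P^*_{1:m})\le C\,m\,r_n^2,\qquad m\le n/2 .
$$
Here $r_n^2$ is essentially the number of fitted parameters divided by $n$, and $C$ does not depend on $d$. No causality, invertibility or identifiability is assumed. For vector ARMA processes with independent innovation components of unknown density, $r_n\to0$ whenever $d=o(\sqrt n/\log n)$. Conversely, no method is uniformly consistent in total variation unless $d=o(\sqrt n)$. To our knowledge, no such result was available even for $d=1$. Unlike Jentsch and Politis (2015), we do assume linearity, and we need smooth innovations with light tails.

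The main difficulty is the following. Likelihood theory bounds a divergence between the fitted and the true law of the *entire* sample, and this bound tends to infinity. For i.i.d. data the divergence is additive, so $m$ observations carry a fraction $m/n$ of it. We prove that, up to a constant factor, they carry no more than this for linear processes in any dimension. The tool is an entropy inequality for arbitrary linear images of the innovations.

For coordinate projections of independent variables, that inequality is Shearer's inequality, or dually that of Finner (1992). For Gaussian variables it is a Brascamp–Lieb inequality; see Barthe (1998), Carlen and Cordero-Erausquin (2009) and, for stationary Gaussian processes, Klein, Landau and Shucker (1982). The closest non-Gaussian result we know is due to Ascolani, Lavenant and Zanella (2024), who treat leave-one-block-out marginals of strongly log-concave laws; see also Arnese and Lacker (2026). Our proof combines their idea of transporting only some of the coordinates with the optimal transport computation of Cordero-Erausquin (2002).

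Section 2 contains the assumptions, the entropy inequalities and the estimator. Section 3 describes the bootstrap algorithm, and Section 4 establishes its validity. Rates for increasing dimension and the lower bound are given in Section 5. All proofs are collected in the Appendix.

## 2. Preliminaries

We observe $X=(X_1,\dots,X_n)$, $n\ge3$, from the $\mathbb R^d$-valued process
$$
X_t=\mu+\sum_{j=-\infty}^{\infty}\mathbf A_j\varepsilon_{t-j},\tag{2.1}
$$
where the $\varepsilon_t$ are i.i.d. with density $q$ on $\mathbb R^d$. The real $(d\times d)$ matrices $\mathbf A_j$ are the Fourier coefficients of the transfer function $\mathbf A(\omega)=\sum_j\mathbf A_je^{-ij\omega}$. The law of $X$ is denoted by $P$, and that of $X_I=(X_t)_{t\in I}$ by $P_I$. We write $\rho(\cdot)$ for the operator norm, $|\cdot|_2$ for the Euclidean or Frobenius norm, $|\cdot|_\infty$ for the largest absolute entry and $\|\cdot\|_k$ for the $L^k$ norm.

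Besides the total variation distance $\mathrm{TV}(P,Q)=\sup_E|P(E)-Q(E)|$ and the relative entropy $\mathrm{KL}(P\|Q)$, we use the Rényi divergence of order $1/2$,
$$
D(P,Q)=-2\log\int\sqrt{dP\,dQ}.
$$
It satisfies $\int(\sqrt{dP}-\sqrt{dQ})^2\le D(P,Q)\le \mathrm{KL}(P\|Q)$. By the Cauchy–Schwarz inequality,
$$
|E_PU-E_QU|\le D(P,Q)^{1/2}\big\{(E_PU^2)^{1/2}+(E_QU^2)^{1/2}\big\}.\tag{2.2}
$$
The choice $U=1_E-1/2$ gives $\mathrm{TV}^2\le D$.

### 2.1. Assumptions

Fix $L\ge2$ and $\alpha\in(0,1)$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $L$ and $\alpha$. The process and its dimension may change with $n$.

**(A1)** We have $|\mu|_\infty\le L$. The whitening filter $\mathbf B(\omega)=\mathbf A(\omega)^{-1}=\sum_j\mathbf B_je^{-ij\omega}$ exists and satisfies, for all $\omega$ and $\lambda$,
$$
\rho(\mathbf B(\omega))\le L,\qquad\rho(\mathbf B(\omega)^{-1})\le L,\qquad\rho(\mathbf B(\omega)-\mathbf B(\lambda))\le L|\omega-\lambda|^\alpha.\tag{2.3}
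$$

**(A2)** The density $q=e^{-V}$ has mean zero, and $V$ is twice continuously differentiable with $\rho(\nabla^2V)\le L$. Moreover, Talagrand's inequality $W_2^2(\nu,q)\le2L\,\mathrm{KL}(\nu\|q)$ holds for all laws $\nu$, where $W_2$ is the quadratic Wasserstein distance.

Assumption (A2) implies $Ee^{u^T\varepsilon_t}\le e^{L|u|_2^2/2}$. Together with the Cramér–Rao inequality, this places the eigenvalues of $\mathrm{Cov}(\varepsilon_t)$ in $[1/L,L]$. The first two bounds in (2.3) therefore amount to the eigenvalue condition (A3$'$) of Jentsch and Politis (2015) on the covariance matrix of $X$. The third follows, up to a factor of two, from a bound on $\sum_j|j|^\alpha\rho(\mathbf B_j)$. Every vector ARMA filter whose AR and MA determinants have no zeros on the unit circle satisfies (2.3) for some $L$, wherever the other zeros lie.

**Remark 2.1.** Talagrand's inequality follows from a logarithmic Sobolev inequality. It therefore holds whenever $V$ is a strongly convex function plus a bounded function. It also passes to product measures with the same constant. For these facts see Bakry, Gentil and Ledoux (2014), Chapters 5 and 9. Thus (A2) allows skewed and multimodal innovations, and it holds uniformly in $d$ for independent components that each satisfy it. Some or all components may be Gaussian or nearly Gaussian.

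### 2.2. Entropy inequalities for linear processes

The first result does not involve stationarity.

**Theorem 2.1.** *Let $\varepsilon=(\varepsilon_s)_{s\in S}$ be finitely or countably many independent vectors whose densities satisfy (A2). For $i=1,\dots,N$, let $Z_i=\mathbf U_i\varepsilon$, where $\mathbf U_i\neq\mathbf 0$ has finitely many square-summable rows. Let $\mathbf P_i$ be the orthogonal projection onto the row space of $\mathbf U_i$, and let $Q$ be the law of $(Z_1,\dots,Z_N)$. Then*
$$
\sum_{i=1}^N\mathrm{KL}(\nu_i\|Q_i)\le\tau\,\mathrm{KL}(\nu\|Q)\tag{2.4}
$$
*for every law $\nu$ with marginals $\nu_i$, and*
$$
\log E\exp\Big\{\sum_{i=1}^Ng_i(Z_i)\Big\}\le\frac1\tau\sum_{i=1}^N\log E\exp\{\tau g_i(Z_i)\}\tag{2.5}
$$
*for all measurable real functions $g_i$, with either of the following values of $\tau$:*

*(i) $\tau=(1+2L^2)\,\rho\big(\sum_i\mathbf P_i\big)$.*

*(ii) $\tau=1+8L^2\eta$, provided that $N=2$ and that $S$ splits into two parts whose coordinate projections $\mathbf\Pi_1,\mathbf\Pi_2$ satisfy $\rho(\mathbf\Pi_2\mathbf P_1)\le\eta$ and $\rho(\mathbf\Pi_1\mathbf P_2)\le\eta$.*

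We apply this both to the data and to the bootstrap series, which will be a circular linear process. Call $\theta=(\mu',\mathbf B',q')$ *admissible of order* $l$, where $1\le l<n/2$, if the following hold: $|\mu'|_\infty\le L$; the density $q'$ satisfies (A2); and $\mathbf B'(\omega)=\sum_{|j|\le l}\mathbf B'_je^{-ij\omega}$ has real coefficients and satisfies (2.3) with $4L$ in place of $L$.

Let $\mathbf W_\theta$ be the $(dn\times dn)$ block circulant matrix given by $(\mathbf W_\theta x)_t=\sum_j\mathbf B'_jx_{t-j}$, with indices modulo $n$. Let $P_\theta$ be the law of $(\mu'+(\mathbf W_\theta^{-1}\varepsilon')_t)_{t\le n}$, where $\varepsilon'_1,\dots,\varepsilon'_n$ are i.i.d. with density $q'$. The discrete Fourier transform block-diagonalizes $\mathbf W_\theta$, so $P_\theta$ has the explicit log-density
$$
\log f_\theta(x)=\sum_{t=1}^n\log q'\Big(\sum_{|j|\le l}\mathbf B_j'(x_{t-j}-\mu')\Big)+\sum_{k=1}^n\log|\det\mathbf B'(2\pi k/n)|.\tag{2.6}
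$$
Denote by $\mathcal P$ the set of all these laws $P_\theta$ together with all laws $P$ that satisfy (A1) and (A2).

**Theorem 2.2.** *For all $Q,Q'\in\mathcal P$ and all $I\subset\{1,\dots,\lceil n/2\rceil\}$,*
$$
D(Q_I,Q'_I)\le C\,\frac{|I|}n\,D(Q,Q').
$$

We also need the following bounds on the dependence within one series.

**Corollary 2.1.** *Let $X$ have any law in $\mathcal P$.*

*(i) Inequality (2.5) holds for $Z_t=(X_t,\dots,X_{t+w-1})$, $1\le t\le n-w+1$, with $\tau=Cw$.*

*(ii) Let $I,J\subset\{1,\dots,n\}$ be at distance at least $k$ modulo $n$. Then any two square-integrable functions of $X_I$ and of $X_J$ have correlation at most $Ck^{-\alpha}$. Moreover, for any functions $U_1,\dots,U_p$ of $X_I$,*
$$
E\max_{i\le p}\big|E(U_i\mid X_J)-EU_i\big|\le C\{k^{-\alpha}\log(2p)\}^{1/2}\,\big\|\max_{i\le p}|U_i|\big\|_2.\tag{2.7}
$$

By part (i), the Hoeffding, Bernstein and Chernoff bounds for i.i.d. data hold for arbitrary functions of the process, with the sample size divided by $Cw$. This requires no smoothness of the functions and no bound on $d$. Properties (i) and (ii) are dimension-free relatives of the hypermixing conditions of Chiyonobu and Kusuoka (1988).

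**Remark 2.2.** Theorem 2.1 also extends the theorem of Kolmogorov and Rozanov (1960) beyond Gaussian processes. Consider a causal process (2.1) with square-summable coefficients that satisfies (A2). Suppose that $(X_t-\mu)_{t\le0}$ and $(\varepsilon_t)_{t\le0}$ have the same closed linear span. Let $r(k)$ be the largest correlation between linear functions of $(X_t)_{t\le0}$ and of $(X_t)_{t\ge k}$. If the innovations are split at time zero, part (ii) applies with $\eta=Lr(k)$. As in the proof of Corollary 2.1, the largest correlation between *arbitrary* functions is then at most $8L^3r(k)$. So such a process is $\rho$-mixing if and only if the Gaussian process with the same autocovariances is. The classical mixing criteria of Gorodetskii (1977) and Withers (1981) allow more general innovations, but they are only sufficient and require decay rates for the coefficients.

### 2.3. Estimation and selection of tuning parameters

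Let $\mathcal Q$ be a finite set of candidate densities satisfying (A2), with weights $\pi(q')\ge0$ such that $\sum_{q'\in\mathcal Q}e^{-\pi(q')}\le1$. It may depend on $n$ and need not contain $q$. Let $\Theta$ be the set of admissible $\theta$ for which $q'\in\mathcal Q$ and all entries of $\mu'$ and of the $\mathbf B'_j$ lie in $n^{-3}\mathbb Z$. If $l$ is the smallest order of $\theta$, set
$$
\pi(\theta)=5d^2l\log(9Ln^3)+\pi(q').
$$
Our estimator is
$$
\widehat\theta=(\widehat\mu,\widehat{\mathbf B},\widehat q)=\arg\max_{\theta\in\Theta}\{\log f_\theta(X)-2\pi(\theta)\}.\tag{2.8}
$$
This is a minimum complexity estimator in the sense of Barron and Cover (1991). The order $l$, which plays the role of the banding parameter, is selected automatically.

## 3. The likelihood-based linear process bootstrap procedure

The algorithm follows the pattern of the LPB, with a different whitening matrix.

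*Step 1.* Compute $\widehat\theta$ from (2.8), and set $\widehat{\mathbf W}=\mathbf W_{\widehat\theta}$.

*Step 2.* Draw $\varepsilon^*_1,\dots,\varepsilon_n^*$ independently from $\widehat q$, the density fitted to the whitened data.

*Step 3.* Set $X_t^*=\widehat\mu+(\widehat{\mathbf W}^{-1}\varepsilon^*)_t$ for $t=1,\dots,n$.

*Step 4.* Evaluate the statistic on $X_1^*,\dots,X_m^*$ (Section 4.1) or on the whole bootstrap series (Section 4.2). Repeat Steps 2–4 to approximate its bootstrap law.

Given the data, the bootstrap series has law $P^*=P_{\widehat\theta}$.

**Remark 3.1.** For Gaussian $q'$, (2.6) is Whittle's likelihood, which does not distinguish between square roots of the covariance matrix. Non-Gaussian candidates let the data choose among them.

**Remark 3.2.** Step 3 needs only fast Fourier transforms and $n$ linear systems of size $d$. Step 1 is a nonconvex problem, and we make no claim about its computational cost. If $\widehat\theta\in\Theta$ misses the maximum by at most $\gamma$, all upper bounds below remain true with $\gamma/n$ added to $r_n^2$.

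## 4. Bootstrap consistency

The accuracy of the bootstrap is governed by
$$
r_n^2=\min_{l\ge1}\Big\{\frac{d^2l\log n}n+\sum_{|j|>l}|\mathbf B_j|_2^2\Big\}+\min_{q'\in\mathcal Q}\Big\{\frac{\pi(q')}n+a(q,q')\Big\},\tag{4.1}
$$
where $a(q,q')=\mathrm{KL}(q\|q')+\mathrm{Var}_q\log(q/q')$.

For fixed $d$, no further assumption is needed to obtain $r_n\to0$. Take a sequence $q_1,q_2,\dots$ that is dense in the class (A2) for locally uniform convergence of log-densities. Let $\mathcal Q=\{q_1,\dots,q_n\}$ and $\pi(q_k)=2\log(k+1)$. The Hessian bound and dominated convergence give $\inf_ka(q,q_k)=0$. Hence $r_n\to0$ for every process satisfying (A1) and (A2).

### 4.1. Arbitrary statistics

Define $\Delta_n=\min\{1,(1+D(P,P^*))/n\}$. The following is our main result.

**Theorem 4.1.** *Under (A1) and (A2), for all $n$ and $d$, we have $E\Delta_n\le Cr_n^2$ and*
$$
E\Big[\max_{\emptyset\ne I\subset\{1,\dots,\lceil n/2\rceil\}}\frac{\mathrm{TV}^2(P_I,P_I^*)}{|I|}\Big]\le Cr_n^2 .
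$$
*In particular, for $m\le n/2$,*
$$
E\sup_{T,\,A}\big|P^*\{T(X^*_1,\dots,X^*_m)\in A\}-P\{T(X_1,\dots,X_m)\in A\}\big|\le C\sqrt m\,r_n,
$$
*where the supremum runs over all measurable maps $T$ and all measurable sets $A$.*

The supremum is inside the expectation, so $T$ may be chosen after the data have been seen.

For inference at sample size $n$, the theorem is used like any $m$-out-of-$n$ bootstrap. Suppose that $b_n(\widehat\vartheta_n-\vartheta)$ and $b_m(\widehat\vartheta_m-\vartheta)$ have the same continuous limit law, that $b_m/b_n\to0$ and that $mr_n^2\to0$. Then $b_m(\widehat\vartheta_n-\vartheta)=o_P(1)$, and the bootstrap law of $b_m(\widehat\vartheta^*_m-\widehat\vartheta_n)$ is consistent for that limit.

### 4.2. Generalized means at the full sample size

Theorem 5.2 below shows that $m=n$ is impossible in total variation. For centered generalized means, however, the whole bootstrap series may be used. Fix a window length $w\le n$ and a constant $K$, and let $N=n-w+1$. For $g:\mathbb R^{dw}\to\mathbb R^p$, set
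$$
T_g=\frac1{\sqrt N}\sum_{t=1}^N\{g(X_t,\dots,X_{t+w-1})-Eg(X_1,\dots,X_w)\}.
$$
Define $T_g^*$ in the same way from $X^*$ and $E^*$. Let $\mathcal G_p$ be the class of all measurable $g$ such that, for each coordinate $i$, we have $\mathrm{Var}(T_{g,i})\ge1/K$, and $\exp(|g_i|/K)$ has expectation at most $2$ under both $P$ and $P^*$.

**Theorem 4.2.** *Under (A1) and (A2), for all $n$, $d$ and $p$,*
$$
E\sup_{g\in\mathcal G_p}\sup_{y\in\mathbb R^p}\big|P^*(T_g^*\le y)-P(T_g\le y)\big|\le C\log^2(3p)\,r_n^{\alpha/16},
$$
*where $\le$ is meant coordinatewise and $C$ depends only on $L$, $\alpha$, $w$ and $K$.*

For a suitable $K$, the moment condition holds automatically for all functions bounded by one and for all products $X_{i,t}X_{j,t+h}$ with $|h|<w$. The theorem thus covers lagged product moments, for which the LPB and the AR-sieve bootstrap can fail. If $r_n$ decays polynomially, $p$ may be as large as $\exp(n^c)$ for some $c>0$. We have not tried to optimize the exponent $\alpha/16$.

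## 5. Rates for increasing time series dimension

### 5.1. Assumptions

A general density cannot be estimated in high dimension, so we impose the structure that is customary for structural vector ARMA models.

**(A1$'$)** Assumption (A1) holds, and $\rho(\mathbf B_j)\le Le^{-|j|/L}$ for all $j$.

**(A2$'$)** The components of $\varepsilon_t$ are independent and centered, with unknown densities $\phi(x)e^{-v_i(x)}$, where $\phi$ is the standard normal density. For some integer $s\ge2$, each $v_i$ has $s$ continuous derivatives, and $v_i$ and these derivatives are bounded by $M$.

By Remark 2.1, (A2$'$) implies (A2) if $L\ge e^{2M}$, which we assume. We take for $\mathcal Q$ the finite set of product densities constructed in Section A.5, with $\pi(q')=\log|\mathcal Q|$.

### 5.2. Bootstrap validity

**Theorem 5.1.** *Under (A1$'$) and (A2$'$), with $C$ depending also on $s$,*
$$
r_n^2\le C\Big\{\frac{d^2\log^2n}{n}+d\Big(\frac{\log n}n\Big)^{2s/(2s+1)}\Big\}.
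$$
*In particular, $r_n\to0$ whenever $d=o(\sqrt n/\log n)$. If $\mathbf B$ has finite order $l$, the first term can be replaced by $d^2l\log(n)/n$.*

### 5.3. Optimality

**Theorem 5.2.** *Let $l\ge1$ and $m\ge2l^{1+2\alpha}$. Let $\widetilde P$ be any estimator of $P_{1:m}$ based on $X_1,\dots,X_n$. Then*
$$
\sup_PE\,\mathrm{TV}(P_{1:m},\widetilde P)\ge c\min\Big\{1,\sqrt{\frac{md^2l}{n}}\Big\},
$$
*where the supremum runs over the processes that satisfy (A1), have standard normal innovations and have a whitening filter of order $l$.*

In this range, Theorem 4.1 is therefore minimax optimal up to a factor $\sqrt{\log n}$ whenever the first minimum in (4.1) dominates. That is the case for a known innovation density, and under (A2$'$) if $d\ge n^{1/(2s+1)}$. Taking $l=1$ and $m=2$ shows that no resampling scheme is uniformly consistent in total variation unless $d^2/n\to0$.

## Appendix: Proofs

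We write $\sigma_k\mathbf F(\omega)=\sum_{|j|<k}(1-|j|/k)\mathbf F_je^{-ij\omega}$ for the Fejér mean of a matrix function $\mathbf F$. It is an average of translates of $\mathbf F$. If $\mathbf F$ is $\alpha$-Hölder in operator norm with constant $H$, then so is $\sigma_k\mathbf F$, and $\sup_\omega\rho(\sigma_k\mathbf F-\mathbf F)\le CHk^{-\alpha}$.

### A.1. Proof of Theorem 2.1

*Reductions.* We use the variational formula $\mathrm{KL}(\nu\|Q)=\sup_g\{E_\nu g-\log E_Qe^g\}$, where $g$ runs over bounded measurable functions. By this formula, (2.5) gives
$$
\sum_i\{E_\nu\tau g_i-\log E_Qe^{\tau g_i}\}\le\tau\,\mathrm{KL}(\nu\|Q),
$$
and taking suprema yields (2.4). It is enough to prove (2.5) for bounded Lipschitz $g_i$. Bounded measurable functions then follow by bounded almost sure approximation, and general ones by truncation.

We may also assume that $S$ is finite. Indeed, delete redundant rows of each $\mathbf U_i$, and truncate its columns to finite subsets increasing to $S$. Then $Z_i$ converges in $L^2$ and $\mathbf P_i=\mathbf U_i^T(\mathbf U_i\mathbf U_i^T)^{-1}\mathbf U_i$ converges in operator norm, so (2.5) passes to the limit.

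Now $\varepsilon$ has a law $\lambda$ on a Euclidean space. We again write $e^{-V}$ for its density, so that $\rho(\nabla^2V)\le L$. By tensorization, $\lambda$ satisfies Talagrand's inequality with the constant in (A2). Regard $g_i$ as a function of $\mathbf P_ix$. Let $\nu$ have density proportional to $\exp(\sum_ig_i)$ with respect to $\lambda$, and put $\mathcal K=\mathrm{KL}(\nu\|\lambda)$. Let $\mathcal K_i$ be the relative entropy between the images of $\nu$ and $\lambda$ under $\mathbf P_i$. It suffices to prove
$$
\sum_i\mathcal K_i\le\tau\mathcal K,\tag{A.1}
$$
because then
$$
\log E_\lambda e^{\sum_ig_i}=\sum_iE_\nu g_i-\mathcal K\le\frac1\tau\sum_i\{E_\nu\tau g_i-\mathcal K_i\}\le\frac1\tau\sum_i\log E_\lambda e^{\tau g_i}.
$$

*Partial transport.* Let $T(x)=x+\xi(x)$ be the Brenier map from $\lambda$ to $\nu$. Both densities are positive and locally Lipschitz on the whole space. In this situation $T$ is a $C^1$ diffeomorphism with a symmetric positive definite derivative; see Cordero-Erausquin and Figalli (2019). Hence $\mathbf H=\nabla\xi$ is symmetric with eigenvalues greater than $-1$, and
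$$
E_\lambda|\xi|_2^2=W_2^2(\nu,\lambda)\le2L\mathcal K.\tag{A.2}
$$

For an orthogonal projection $\mathbf P$, set $T_{\mathbf P}(x)=x+\mathbf P\xi(x)$. If $T_{\mathbf P}(x)=T_{\mathbf P}(y)$, then $x-y$ lies in the range of $\mathbf P$ and $\mathbf PT(x)=\mathbf PT(y)$. So $(x-y)^T(T(x)-T(y))=0$, which forces $x=y$. Thus $T_{\mathbf P}$ is injective, and its Jacobian determinant is $\det(\mathbf I+\mathbf{PHP})>0$. The image $\nu_{\mathbf P}$ of $\lambda$ under $T_{\mathbf P}$ therefore satisfies
$$
\mathrm{KL}(\nu_{\mathbf P}\|\lambda)=E_\lambda\{V(x+\mathbf P\xi)-V(x)-\log\det(\mathbf I+\mathbf{PHP})\}.
$$

Integration by parts gives $E_\lambda\nabla V^T\mathbf P\xi=E_\lambda\mathrm{tr}(\mathbf{PHP})$. To justify it, insert smooth cutoffs that increase to one and whose gradients tend to zero uniformly. The limit may be taken because $\xi$ and $\nabla V$ are in $L^2(\lambda)$ and the trace is bounded below. Define
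$$
F(t)=t-\log(1+t),\qquad G(x,u)=V(x+u)-V(x)-\nabla V(x)^Tu .
$$
We obtain
$$
\mathrm{KL}(\nu_{\mathbf P}\|\lambda)=E_\lambda\{G(x,\mathbf P\xi)+\mathrm{tr}F(\mathbf{PHP})\}.\tag{A.3}
$$

The function $F$ is convex and nonnegative, with $F(0)=0$. By Jensen's inequality, $F(e^T\mathbf He)\le e^TF(\mathbf H)e$ for unit vectors $e$. Summing over an eigenbasis of $\mathbf{PHP}$ in the range of $\mathbf P$ gives $\mathrm{tr}F(\mathbf{PHP})\le\mathrm{tr}(\mathbf PF(\mathbf H))$.

Since $\mathbf PT_{\mathbf P}=\mathbf PT$, the laws $\nu_{\mathbf P}$ and $\nu$ have the same image under $\mathbf P$. Relative entropy does not increase under mappings, so
$$
\mathcal K_i\le E_\lambda\{G(x,\mathbf P_i\xi)+\mathrm{tr}(\mathbf P_iF(\mathbf H))\}.\tag{A.4}
$$
Finally, use (A.3) with $\mathbf P=\mathbf I$, the bound $|G(x,u)|\le L|u|_2^2/2$ and (A.2). They give
$$
\mathcal K=E_\lambda\{G(x,\xi)+\mathrm{tr}F(\mathbf H)\},\qquad E_\lambda\mathrm{tr}F(\mathbf H)\le(1+L^2)\mathcal K.\tag{A.5}
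$$

*Part (i).* Let $\Lambda=\rho(\sum_i\mathbf P_i)$. As $F(\mathbf H)$ is positive semidefinite, summing (A.4) yields
$$
\sum_i\mathcal K_i\le\Lambda\,E_\lambda\{L|\xi|_2^2/2+\mathrm{tr}F(\mathbf H)\}\le\Lambda(1+2L^2)\mathcal K .
$$

*Part (ii).* Since $\mathcal K_i\le\mathcal K$, we may assume $\eta<1$. Let $\mathcal V_i$ be the range of $\mathbf P_i$. Then $\mathbf\Pi_i\mathcal V_i$ has the same dimension as $\mathcal V_i$, and every unit vector of $\mathcal V_i$ is within $\eta$ of it. So the projections onto these two spaces differ by at most $\eta$ in operator norm.

The orthogonal complement of $\mathbf\Pi_i\mathcal V_i$ within the range of $\mathbf\Pi_i$ is orthogonal to $\mathcal V_i$. Adding it to $\mathcal V_i$ can only increase $\mathcal K_i$. We may therefore assume $\rho(\mathbf P_i-\mathbf\Pi_i)\le\eta$.

By independence, $G(x,\mathbf\Pi_1\xi)+G(x,\mathbf\Pi_2\xi)=G(x,\xi)$. Since $|\nabla_uG(x,u)|_2\le L|u|_2$, we also have $|G(x,\mathbf P_i\xi)-G(x,\mathbf\Pi_i\xi)|\le L\eta|\xi|_2^2$. Now (A.2), (A.4) and (A.5) give
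$$
\mathcal K_1+\mathcal K_2\le\mathcal K+2\eta\,E_\lambda\{L|\xi|_2^2+\mathrm{tr}F(\mathbf H)\}\le(1+8L^2\eta)\mathcal K.\qquad\square
$$

### A.2. Proofs of Theorem 2.2 and Corollary 2.1

Under any law in $\mathcal P$ we have $X-EX=\mathbf U\varepsilon$, and by (2.3) the eigenvalues of $\mathbf U\mathbf U^T$ lie in $[(4L)^{-2},(4L)^2]$. Let $\mathbf U_I$ consist of the rows belonging to the times in $I$. The projection $\mathbf P_I$ onto its row space is at most $(4L)^2\mathbf U_I^T\mathbf U_I$ in the positive semidefinite order. If each time belongs to at most $m$ of the sets $I_1,\dots,I_N$, it follows that
$$
\rho\Big(\sum_i\mathbf P_{I_i}\Big)\le(4L)^2m\,\rho(\mathbf U^T\mathbf U)\le(4L)^4m .
$$
By Theorem 2.1(i), inequalities (2.4) and (2.5) hold for $X_{I_1},\dots,X_{I_N}$ with $\tau=Cm$. This proves Corollary 2.1(i).

*Theorem 2.2.* We use the identity
$$
D(Q,Q')=\min_R\{\mathrm{KL}(R\|Q)+\mathrm{KL}(R\|Q')\};
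$$
cf. van Erven and Harremoës (2014). It holds because the expression in braces equals $D(Q,Q')+2\mathrm{KL}(R\|R_0)$, where $dR_0$ is proportional to $\sqrt{dQ\,dQ'}$.

Take $R=R_0$, and consider the sets $I+t$ for $0\le t\le\lfloor n/2\rfloor$. Each time belongs to at most $|I|$ of them. Moreover, $Q_{I+t}=Q_I$ and $Q'_{I+t}=Q'_I$. Apply the identity to each pair of marginals, and then (2.4) once to $Q$ and once to $Q'$:
$$
\frac n2D(Q_I,Q'_I)\le\sum_t\{\mathrm{KL}(R_{I+t}\|Q_{I+t})+\mathrm{KL}(R_{I+t}\|Q'_{I+t})\}\le C|I|\,D(Q,Q').
$$

*Corollary 2.1(ii).* The transfer function $\mathbf B^{-1}$ or $\mathbf B'^{-1}$ is $\alpha$-Hölder with constant at most $(4L)^3$. Replace it by its Fejér mean $\sigma_{\lceil k/2\rceil}$. This changes $\mathbf U$ by at most $Ck^{-\alpha}$ in operator norm. After the change, the observation at time $t$ involves only innovations at distance less than $k/2$ from $t$, the distance being taken modulo $n$ in the circular case. So $X_I$ and $X_J$ then involve disjoint sets of innovations.

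Every unit vector in the row space of $\mathbf U_I$ has the form $\mathbf U_I^Tu$ with $|u|_2\le4L$, and likewise for $J$. Hence Theorem 2.1(ii) applies to $(X_I,X_J)$ with $\tau=1+Ck^{-\alpha}$.

Let $g_1$ and $g_2$ be bounded with unit variance. Apply (2.5) to $zg_1$ and $zg_2$, and expand to second order as $z\to0$. This gives $\mathrm{Var}(g_1+g_2)\le2\tau$, so their correlation is at most $\tau-1$. Square-integrable functions follow by approximation.

For (2.7), partition the sample space into at most $2p$ events $A\in\sigma(X_J)$, according to the index and the sign at which the maximum is attained. For $\nu=P(\cdot\mid A)$, the joint relative entropy and that of $X_J$ both equal $\log(1/P(A))$. So (2.4) gives
$$
\mathrm{KL}(\nu_I\|P_I)\le(\tau-1)\log(1/P(A)).
$$
Put $\overline U=\max_i|U_i|$. By (2.2), the left-hand side of (2.7) is at most
$$
\sum_AP(A)\Big\{(\tau-1)\log\frac1{P(A)}\Big\}^{1/2}\big\{E(\overline U^2\mid A)^{1/2}+\|\overline U\|_2\big\}.
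$$
The claim follows from the Cauchy–Schwarz inequality and $\sum_AP(A)\log(1/P(A))\le\log(2p)$. $\square$

### A.3. Proof of Theorem 4.1

We first show that circular laws approximate $P$.

**Lemma A.1.** *Let $\theta=(\mu',\mathbf B',q')$ be admissible of order $l$, and suppose that $\mathbf M(\omega)=\mathbf B'(\omega)\mathbf A(\omega)-\mathbf I$ satisfies $\sup_\omega\rho(\mathbf M(\omega))\le1/2$. Put $\delta^2=\sum_j|\mathbf B'_j-\mathbf B_j|_2^2+|\mu'-\mu|_2^2$. Then*
$$
\mathrm{KL}(P\|P_\theta)\le C\{dl+n\delta^2+n\,a(q,q')\}.
$$

*Proof.* Write $h$ for differential entropy, $\langle\cdot\rangle$ for the average over $\omega\in[-\pi,\pi]$ and $q'=e^{-\widetilde V}$. Since $\mathbf M=(\mathbf B'-\mathbf B)\mathbf A$, its Fourier coefficients satisfy $\sum_j|\mathbf M_j|_2^2\le L^2\delta^2$. We have $\mathrm{KL}(P\|P_\theta)=-h(P)-E\log f_\theta(X)$, and we treat the entropy and the two sums in (2.6) in turn.

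*The entropy.* We claim that
$$
h(P)\ge n\{h(q)+\langle\log|\det\mathbf A|\rangle\}.\tag{A.6}
$$
Suppose first that $\mathbf A$ is a trigonometric polynomial. The circular process of length $Rn$ with this transfer function has entropy
$$
Rn\,h(q)+\sum_{k=1}^{Rn}\log|\det\mathbf A(2\pi k/(Rn))|.
$$
For large $R$, each of its $R$ consecutive stretches of length $n$ has law $P$. By subadditivity, its entropy is thus at most $Rh(P)$. Letting $R\to\infty$ gives (A.6).

In general, apply this to $\sigma_k\mathbf A$, which converges uniformly to $\mathbf A$. The corresponding samples converge to $X$ in $L^2$. Entropy is upper semicontinuous under such convergence, because relative entropy with respect to a Gaussian law is lower semicontinuous. This proves (A.6), and shows that $P$ has a density.

*The first sum.* Write the argument of $q'$ in (2.6) as $\varepsilon_t+e_t$. Taylor's formula gives
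$$
E\widetilde V(\varepsilon_t+e_t)\le h(q)+\mathrm{KL}(q\|q')+E\nabla\widetilde V(\varepsilon_t)^Te_t+\tfrac L2E|e_t|_2^2.\tag{A.7}
$$
For $l<t\le n-l$ no index wraps around, so
$$
e_t=\sum_j\mathbf M_j\varepsilon_{t-j}+\mathbf B'(0)(\mu-\mu'),\qquad E|e_t|_2^2\le C\delta^2.
$$
By independence, $e_t$ may be replaced in the linear term of (A.7) by $u(\varepsilon_t)$, where $u(x)=\mathbf M_0x+\mathbf B'(0)(\mu-\mu')$. Set $\psi=\nabla V^Tu-\mathrm{tr}\,\mathbf M_0$. Integration by parts under $q$ gives $E\psi=0$ and
$$
E\psi^2=\mathrm{tr}(\mathbf M_0^2)+Eu^T\nabla^2Vu\le C\delta^2,\qquad E\nabla(\widetilde V-V)^Tu=E(\widetilde V-V)\psi .
$$
Therefore
$$
E\nabla\widetilde V^Tu=\mathrm{tr}\,\mathbf M_0+\mathrm{Cov}(\widetilde V-V,\psi)\le\mathrm{tr}\,\mathbf M_0+\mathrm{Var}_q\log(q/q')+C\delta^2 .
$$

For the remaining $2l$ values of $t$, we have $E|e_t|_2^2\le Cd$, because $\mathbf W_\theta$ and $\mathrm{Cov}(X)$ are bounded in operator norm and $|\mu-\mu'|_\infty\le2L$. We also have $E|\nabla\widetilde V(\varepsilon_t)|_2^2\le Cd$, because $\nabla\widetilde V$ is $L$-Lipschitz and has mean zero under $q'$. Since $|\mathrm{tr}\,\mathbf M_0|\le d$, summing (A.7) gives
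$$
\sum_{t=1}^nE\widetilde V(\varepsilon_t+e_t)\le n\{h(q)+a(q,q')+\mathrm{tr}\,\mathbf M_0+C\delta^2\}+Cdl.\tag{A.8}
$$

*The second sum.* Bernstein's inequality for trigonometric polynomials gives $\rho(d\mathbf B'/d\omega)\le4Ll$. So the derivative of $\log|\det\mathbf B'|$ is bounded by $Cdl$, and the second sum in (2.6) is within $Cdl$ of $n\langle\log|\det\mathbf B'|\rangle$.

The eigenvalues $z_i$ of $\mathbf M(\omega)$ satisfy $|z_i|\le1/2$ and $\sum_i|z_i|^2\le|\mathbf M(\omega)|_2^2$. Hence $\log|\det(\mathbf I+\mathbf M)|\ge\mathrm{Re}\,\mathrm{tr}\,\mathbf M-|\mathbf M|_2^2$. Averaging over $\omega$, we get
$$
\sum_{k=1}^n\log|\det\mathbf B'(2\pi k/n)|\ge n\{\mathrm{tr}\,\mathbf M_0-\langle\log|\det\mathbf A|\rangle-C\delta^2\}-Cdl.\tag{A.9}
$$
When (A.6), (A.8) and (A.9) are combined, the terms $h(q)$, $\mathrm{tr}\,\mathbf M_0$ and $\langle\log|\det\mathbf A|\rangle$ cancel. $\square$

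*Proof of Theorem 4.1.* The number of grid pairs $(\mu',\mathbf B')$ of order $l$ is at most $(9Ln^3)^{4d^2l}$. Hence $\sum_{\theta\in\Theta}e^{-\pi(\theta)}\le1$.

The next step is the standard argument for minimum complexity estimators. Let $f$ be the density of $P$, and define
$$
Y_\theta=\{f_\theta(X)/f(X)\}^{1/2}\exp\{D(P,P_\theta)/2-\pi(\theta)\},
$$
so that $EY_\theta=e^{-\pi(\theta)}$. For any fixed $\theta_0\in\Theta$, (2.8) gives
$$
D(P,P^*)=2\log Y_{\widehat\theta}+\log\frac{f(X)}{f_{\widehat\theta}(X)}+2\pi(\widehat\theta)\le2\log\sum_\theta Y_\theta+\log\frac{f(X)}{f_{\theta_0}(X)}+2\pi(\theta_0).
$$
By Jensen's inequality,
$$
E\,D(P,P^*)\le\mathrm{KL}(P\|P_{\theta_0})+2\pi(\theta_0).\tag{A.10}
$$

It remains to choose $\theta_0$. Let $l$ and $q'$ attain the minima in (4.1). At the cost of a constant factor, we may increase $l$ so that it exceeds any given constant. We may also assume that $r_n$ is below a small constant, since otherwise the theorem is trivial. Then $n$ is large and $d^2l<n/4$.

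Consider $2\sigma_{2l}\mathbf B-\sigma_l\mathbf B$, which is $\mathbf B$ with its coefficients multiplied by the trapezoidal flat-top taper. It has order at most $2l$, has Hölder constant at most $3L$, and is uniformly within $Cl^{-\alpha}\le1/(4L)$ of $\mathbf B$. The taper equals one for $|j|\le l$ and lies in $[0,1]$ otherwise.

Round its entries and those of $\mu$ toward zero onto the grid, and call the results $\mathbf B'$ and $\mu'$. Rounding changes the filter and its derivative by at most $8/n$ in operator norm. So $\sup_\omega\rho(\mathbf B'-\mathbf B)\le1/(2L)$, and $\theta_0=(\mu',\mathbf B',q')$ belongs to $\Theta$. Lemma A.1 applies with $\delta^2\le2\sum_{|j|>l}|\mathbf B_j|_2^2+1/n$.

Now (A.10) yields $E\,D(P,P^*)\le Cnr_n^2$, and hence $E\Delta_n\le Cr_n^2$. Both $P$ and $P^*$ belong to $\mathcal P$. Theorem 2.2 and $\mathrm{TV}^2\le\min(1,D)$ therefore give $\mathrm{TV}^2(P_I,P_I^*)\le C|I|\Delta_n$ for all $I$ simultaneously. $\square$

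### A.4. Proof of Theorem 4.2

Fix the data and $g\in\mathcal G_p$. Put $\ell=\log(3p)$ and $\delta=\Delta_n^{\alpha/8}$. We show that
$$
\sup_y|P^*(T_g^*\le y)-P(T_g\le y)|\le C\ell^2\delta^{1/4}.\tag{A.11}
$$
The theorem then follows from $E\Delta_n\le Cr_n^2$ and Jensen's inequality. We may assume that $\ell^2\delta^{1/4}$ is below a small constant, so that $n\ge1/\Delta_n$ is large. The first two steps are written for $P$ and apply equally to $P^*$.

*Step 1: moments and covariances.* Let $S_I$ be the sum over $t\in I$ of the centered summands in $T_g$. By Corollary 2.1(i), $\log E\exp(zS_{I,i})\le C|I|z^2$ for $|z|\le c$. Taking $z=\pm c|I|^{-1/2}$ gives
$$
\|S_{I,i}\|_4\le C|I|^{1/2},\qquad\big\||S_I|_\infty\big\|_4\le C\ell|I|^{1/2}.\tag{A.12}
$$

Put $\mathbf\Sigma_b=b^{-1}\mathrm{Cov}(S_{\{1,\dots,b\}})$. For $2w\le k\le b\le N/2$, place $R=\lfloor N/(b+k)\rfloor$ blocks $I_1,\dots,I_R$ of length $b$ in $\{1,\dots,N\}$, each followed by a gap of length $k$. The set $I_0$ of unused times has at most $2N\zeta^2$ elements, where $\zeta^2=k/b+b/N$. Observations that enter different blocks are at distance at least $k/2$ modulo $n$.

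Let $\chi_1,\dots,\chi_R$ be independent fair $\{0,1\}$-valued variables. Corollary 2.1(ii) and (A.12) give
$$
\Big|\sum_{a\ne a'}\mathrm{Cov}(S_{I_a,i},S_{I_{a'},j})\Big|=4\Big|E_\chi\mathrm{Cov}\Big(\sum_a\chi_aS_{I_a,i},\sum_a(1-\chi_a)S_{I_a,j}\Big)\Big|\le Ck^{-\alpha}N,
$$
where $a$ and $a'$ run from $1$ to $R$. Using (A.12) also for $I_0$, we conclude that
$$
|\mathbf\Sigma_N-\mathbf\Sigma_b|_\infty\le C(\zeta+k^{-\alpha}).\tag{A.13}
$$

*Step 2: Gaussian approximation.* We use the smoothing of Chernozhukov, Chetverikov and Kato (2017). Let $\varphi\ge1$ and $\beta=\varphi\ell$. Let $\psi:\mathbb R\to[0,1]$ be smooth, equal to one on $(-\infty,1]$ and zero on $[2,\infty)$. Define
$$
F(x)=\psi\Big(\frac\varphi\beta\log\sum_{i=1}^pe^{\beta(x_i-y_i)}\Big).
$$
Then $1\{x\le y\}\le F(x)\le1\{x\le y+2/\varphi\}$. For $j\le3$, the absolute values of all partial derivatives of $F$ of order $j$ sum to at most $C\beta^j$. By Gaussian interpolation, the expectations of $F$ under $\mathcal N(0,\mathbf\Sigma)$ and $\mathcal N(0,\mathbf\Sigma')$ differ by at most $C\beta^2|\mathbf\Sigma-\mathbf\Sigma'|_\infty$.

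Take $k=\lceil n^{1/2}\rceil$ and $b=\lceil n^{1-\alpha/4}\rceil$. Then $R$ is of order $n^{\alpha/4}$ and $\zeta\le Cn^{-\alpha/8}$. Set $Z_a=N^{-1/2}S_{I_a}$. Replace $Z_R,Z_{R-1},\dots,Z_1$ one at a time by independent centered Gaussian vectors with the same covariance matrices, expanding $F$ to third order each time.

When $Z_a$ is replaced, the derivatives of $F$ depend only on the earlier blocks and on independent Gaussian vectors. We may therefore bound the first and second order terms by applying (2.7) to the entries of $Z_a$ and of $Z_aZ_a^T$. By (A.12), one replacement costs at most
$$
C\big\{(k^{-\alpha}\ell)^{1/2}(\beta\ell R^{-1/2}+\beta^2\ell^2R^{-1})+\beta^3\ell^3R^{-3/2}\big\}.
$$
The $R$ replacements together cost at most $C\beta^3\ell^3n^{-\alpha/8}$. Dropping $S_{I_0}$ costs at most $C\beta\ell\zeta$. The resulting Gaussian vector has covariance matrix $(Rb/N)\mathbf\Sigma_b$, which by (A.13) is entrywise within $Cn^{-\alpha/8}$ of $\mathbf\Sigma_N$. Since $n^{-\alpha/8}\le\delta$, we obtain
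$$
|EF(T_g)-EF(\mathcal N(0,\mathbf\Sigma_N))|\le C\beta^3\ell^3\delta.\tag{A.14}
$$

*Step 3: comparison of the two laws.* Let $\mathbf\Sigma^*_b$ be the analogue of $\mathbf\Sigma_b$ under $P^*$. Now take $b=\lceil\Delta_n^{-1/2}\rceil$ and $k=\lceil b^{1/2}\rceil$. By (A.13), both $|\mathbf\Sigma_N-\mathbf\Sigma_b|_\infty$ and $|\mathbf\Sigma^*_N-\mathbf\Sigma^*_b|_\infty$ are at most $C\delta$.

Write $\mathbf\Sigma_b=\frac12E(Y-Y')(Y-Y')^T$, where $Y$ and $Y'$ are independent copies of $b^{-1/2}\sum_{t\le b}g(X_t,\dots,X_{t+w-1})$. The same formula under $P^*$ gives $\mathbf\Sigma_b^*$. The divergence $D$ is additive over independent copies. So (2.2), (A.12) and Theorem 2.2 yield
$$
|\mathbf\Sigma_b-\mathbf\Sigma_b^*|_\infty\le C(b\Delta_n)^{1/2}\le C\delta .
$$
Hence (A.14) also holds for $T_g^*$, with the same matrix $\mathbf\Sigma_N$.

Nazarov's inequality [Chernozhukov, Chetverikov and Kato (2017), Lemma A.1] states that $P(Z\le y+z)-P(Z\le y)\le Cz\sqrt\ell$ for $z>0$, whenever $Z$ is centered Gaussian in $\mathbb R^p$ with variances at least $1/K$. The left-hand side of (A.11) is therefore at most $C(\varphi^3\ell^6\delta+\sqrt\ell/\varphi)$. The choice $\varphi=\delta^{-1/4}\ell^{-3/2}\ge1$ proves (A.11). $\square$

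### A.5. Proof of Theorem 5.1

Under (A1$'$), $\sum_{|j|>l}|\mathbf B_j|_2^2\le Cde^{-2l/L}$. The choice $l=\lceil L\log n\rceil$ bounds the first minimum in (4.1) by $Cd^2\log^2(n)/n$. For a filter of order $l$, the tail sum vanishes.

Let $\delta=(\log(n)/n)^{s/(2s+1)}$ and $x_0=2\sqrt{\log n}$. The functions $v$ allowed in (A2$'$) contain a $\delta$-net for the supremum norm on $[-x_0,x_0]$ whose log-cardinality is at most $Cx_0\delta^{-1/s}$; see van der Vaart and Wellner (1996), Theorem 2.7.1. Let $\mathcal Q$ consist of all $d$-fold products of the corresponding densities. Then $\log|\mathcal Q|/n\le Cd\delta^2$.

Given $v_i$, let $\widetilde v_i$ be its nearest net point and put $u=\widetilde v_i-v_i$. We have $|u|\le\delta$ on $[-x_0,x_0]$ and $|u|\le2M$ everywhere. So $Eu^2\le\delta^2+Cn^{-2}\le C\delta^2$ under the true component density. The relative entropy between the two component densities equals $E(u+e^{-u}-1)\le CEu^2$. Both terms of $a(q,q')$ add over independent components, so $a(q,q')\le Cd\delta^2$. $\square$

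### A.6. Proof of Theorem 5.2

Let $\gamma=c_0\min\{n^{-1/2},(md^2l)^{-1/2}\}$ for a small absolute constant $c_0\le1/2$. Consider the autoregressions
$$
X_t=\sum_{j=1}^l\mathbf\Phi_jX_{t-j}+\varepsilon_t
$$
with standard normal innovations, where each of the $d^2l$ entries of $\mathbf\Phi=(\mathbf\Phi_1,\dots,\mathbf\Phi_l)$ is $\pm\gamma$. We have $\sum_jj^\alpha\rho(\mathbf\Phi_j)\le\gamma dl^{1+\alpha}\le1/2$. So these processes are causal and satisfy (A1). The covariance matrix $\mathbf\Gamma_k^{\Phi}$ of $k$ consecutive observations has its eigenvalues in $[4/9,4]$.

Let $\mathbf\Phi$ and $\mathbf\Psi$ be two such arrays. The formula for Gaussian relative entropy and Parseval's identity give
$$
\mathrm{KL}(P^\Phi\|P^\Psi)\le C|\mathbf\Gamma_n^\Phi-\mathbf\Gamma_n^\Psi|_2^2\le Cn|\mathbf\Phi-\mathbf\Psi|_2^2 .
$$
For small $c_0$, arrays that differ in a single entry thus give laws of $X$ at total variation distance at most $1/2$. By Assouad's lemma [Tsybakov (2009), Theorem 2.12], every estimator of $\mathbf\Phi$ gets at least $d^2l/4$ entries wrong in expectation, for some $\mathbf\Phi$.

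Next, let $\mathbf W$ map $(x_1,\dots,x_m)$ to $(x_t-\sum_j\mathbf\Phi_jx_{t-j})_{l<t\le m}$, so that $\rho(\mathbf W)\le3/2$. Consider block row $t$ and block columns $t-1,\dots,t-l$. There, $\mathbf W\mathbf\Gamma_m^\Phi$ vanishes, whereas $\mathbf W\mathbf\Gamma_m^\Psi$ equals $\mathbf\Psi-\mathbf\Phi$ times the covariance matrix of $(X_{t-1},\dots,X_{t-l})$ under $\mathbf\Psi$. Since $m\ge2l$, it follows that
$$
|\mathbf\Gamma_m^\Phi-\mathbf\Gamma_m^\Psi|_2^2\ge cm|\mathbf\Phi-\mathbf\Psi|_2^2 .
$$

Centered Gaussian laws with covariance matrices $\mathbf\Gamma$ and $\mathbf\Gamma'$ are at total variation distance at least $\frac1{100}\min\{1,|\mathbf\Gamma^{-1/2}\mathbf\Gamma'\mathbf\Gamma^{-1/2}-\mathbf I|_2\}$; see Devroye, Mehrabian and Reddad (2018), Theorem 1.1. If $\mathbf\Phi$ and $\mathbf\Psi$ differ in $H$ entries, then $m\gamma^2H\le1$, and therefore
$$
\mathrm{TV}(P^\Phi_{1:m},P^\Psi_{1:m})\ge c\gamma\sqrt{mH}\ge c\gamma H\sqrt{m/(d^2l)} .
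$$

Given $\widetilde P$, estimate $\mathbf\Phi$ by an array $\mathbf\Psi$ that minimizes $\mathrm{TV}(P_{1:m}^\Psi,\widetilde P)$. Then $\mathrm{TV}(P^\Phi_{1:m},\widetilde P)\ge\frac12\mathrm{TV}(P^\Phi_{1:m},P^\Psi_{1:m})$. Taking expectations at the array supplied by Assouad's lemma gives the lower bound $c\gamma\sqrt{md^2l}$, as claimed. $\square$
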